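\documentclass[10pt]{article}
\usepackage{amsmath,amssymb}
\begin{document}

\begin{center}
{\bf D-term inflation in brane cosmology below the five-dimensional Planck mass}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
We study D-term inflation in the high energy regime of the Randall--Sundrum II model. An inflaton confined to the brane is known to require fields above the five-dimensional Planck mass $M_5$. We show that its full one-loop potential also gives $n_s>1-(1+3g^2/2\pi^2)/N$, for every tension and superpotential coupling. Both difficulties disappear if the inflaton belongs to a bulk hypermultiplet. The bulk field has exactly one light mode, and its supersymmetric mass makes this mode slightly tachyonic on the inflating brane. The model then gives $n_s=0.968$--$0.973$ and cosmic strings below the pulsar timing bounds, with all fields below $M_5$ for gauge couplings $0.015\lesssim g\lesssim0.5$. We estimate that the reheating temperature can reach $10^{10}$ GeV with little dark radiation.
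\end{abstract}

\section{Introduction}

In the Randall--Sundrum II model \cite{rs} our universe is a brane in a five-dimensional anti-de Sitter bulk. Its Friedmann equation contains a term quadratic in the energy density \cite{bdel}, which changes the predictions of inflation. D-term inflation \cite{dterm} is a natural case to examine, because in four dimensions it conflicts with the data in two ways. Its spectral index is $n_s\gtrsim0.98$, and for natural couplings it produces cosmic strings with $G\mu_s\simeq3\times10^{-6}$. The measured index is $n_s=0.9682\pm0.0032$ from the CMB, or $0.9728\pm0.0029$ when DESI is included, and the tensor-to-scalar ratio is $r<0.035$ \cite{balkenhol}. Pulsar timing requires $G\mu_s<(0.4$--$1.4)\times10^{-10}$, depending on the model of the string loops \cite{zhang}. Four-dimensional remedies modify the K\"ahler potential or add fields \cite{fourd,hilltop}.

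Panotopoulos \cite{pan} studied D-term inflation on the brane in global supersymmetry. He found $n_s\simeq0.99$, an inflaton below the four-dimensional Planck mass, and a reheating temperature near $10^{10}$ GeV. Later work showed that the brane lowers the scale of inflation \cite{lcl} and can make the strings light enough for pulsar timing, with $n_s\geq0.98$ \cite{lin}. However, Copeland and Seto \cite{cs} pointed out that the cutoff is $M_5$. With the inflaton and the Fayet--Iliopoulos scale below $M_5$ they obtained only $O(1)$ e-folds, and they concluded that D-term inflation is not viable in the high energy regime. To our knowledge no model has overcome this objection.

In this paper we overcome it, and fit the spectral index at the same time, by letting the inflaton propagate in the bulk. Several ingredients are known. Bulk inflatons were studied in \cite{bulk}, and hybrid inflation with a bulk inflaton and compact extra dimensions in \cite{mpp}. Langlois and Sasaki \cite{ls} found the bound states of a bulk scalar on a de Sitter brane. The reddening of the D-term spectrum by a negative mass squared is the hilltop mechanism of \cite{hilltop}. What is new here is that a supersymmetric bulk mass supplies this term, with explicit two-sided bounds on its size, and that the resulting model meets the cutoff, tilt and string constraints together.

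Our setup is the following. The gauge field and the charged fields live on the brane. As in \cite{pan,lin}, matter has the Lagrangian of global supersymmetry and is minimally coupled to gravity. We also allow for the $M_5$-suppressed correction considered in \cite{cs}. We do not construct a supergravity completion. Inflationary predictions are derived at one loop and at leading order in slow roll, while the discussion of reheating is an estimate. The Planck masses $M_p$ and $M_5$ are the reduced ones, as in \cite{cs}.

Section 2 reviews D-term inflation. Section 3 derives the effective equations on the brane, and Section 4 contains the results on inflation. Reheating is treated in Section 5, and we conclude in Section 6.

\section{D-term inflation}

The model has a neutral superfield $\Phi$ and two superfields $\Phi_\pm$ of charges $\pm1$ under a $U(1)$ with coupling $g$ and Fayet--Iliopoulos term $\xi>0$. The superpotential and the D-term potential are
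\begin{equation}
W=\lambda\Phi\Phi_+\Phi_-,\qquad V_D=\frac{g^2}{2}\left(|\Phi_+|^2-|\Phi_-|^2+\xi\right)^2 .
\end{equation}
If $\Phi$ is a bulk field, $W$ contains its value on the brane and $\lambda$ has mass dimension $-1/2$.

Let $\phi=\sqrt2|\Phi|$ and $m=\lambda|\Phi|$. At $\Phi_\pm=0$ the charged fermions have mass $m$, and the charged scalars have squared masses $m^2\pm g^2\xi$. This valley is stable for
\begin{equation}
Y\equiv\frac{m^2}{g^2\xi}=\frac{\phi^2}{\phi_c^2}>1,
\end{equation}
and its energy density is $V_0=g^2\xi^2/2$. Below $\phi_c$ the field $\Phi_-$ condenses to $\sqrt\xi$, and strings of tension $\mu_s=2\pi\xi$ form. Thus $G\mu_s=\xi/4M_p^2$.

The Coleman--Weinberg potential \cite{cw} is a constant plus
\[
\frac{1}{32\pi^2}\left[\sum_\pm(m^2\pm g^2\xi)^2\ln\frac{m^2\pm g^2\xi}{\Lambda^2}-2m^4\ln\frac{m^2}{\Lambda^2}\right].
\]
We renormalize so that $V(\phi_c)=V_0$. Differentiation gives
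\begin{equation}\label{slope}
V'(\phi)=\frac{bV_0}{\phi}f(Y),\qquad b\equiv\frac{g^2}{4\pi^2},
\end{equation}
where
\begin{equation}\label{series}
f(Y)=Y\left[(Y+1)\ln\Big(1+\frac1Y\Big)+(Y-1)\ln\Big(1-\frac1Y\Big)\right]=\sum_{j\geq0}\frac{Y^{-2j}}{(j+1)(2j+1)} .
\end{equation}
Hence $1\leq f\leq2\ln2$, and $V\simeq V_0[1+b\ln(\phi/\phi_c)]$ for $Y\gg1$. This coefficient agrees with \cite{cs,lin} and is twice the one used in \cite{pan}.

\section{Effective equations on the brane}

Let $T$ be the brane tension and $k$ the curvature scale of the bulk. The Randall--Sundrum tuning gives $T=6M_5^3k$ and $M_p^2=M_5^3/k$. A brane with vacuum energy $V_0$ expands at the rate \cite{bdel}
\begin{equation}\label{fried}
H^2=\frac{V_0}{3M_p^2}(1+x)=\left(\frac{V_0}{6M_5^3}\right)^2\left(1+\frac1x\right),\qquad x\equiv\frac{V_0}{2T}.
\end{equation}
The high energy regime is $x\gg1$. The metric is
\begin{equation}
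ds^2=dy^2+A(y)^2\left(-dt^2+e^{2Ht}d\vec x^{\,2}\right),\qquad A=\frac Hk\sinh k(y_h-|y|),
\end{equation}
with the brane at $y=0$ and $A(0)=1$. For $0<y<y_h$ the function $h=-A'/A$ satisfies
\begin{equation}\label{h}
h^2=k^2+\frac{H^2}{A^2},\qquad h'=\frac{H^2}{A^2},\qquad h_0\equiv h(0)=k(1+2x).
\end{equation}

Now let $\Phi$ be the even scalar of a bulk hypermultiplet. The odd scalar vanishes along the inflationary valley. Supersymmetry fixes the bulk and brane masses of $\Phi$ in terms of one parameter $\mu$, which equals $(c-3/2)k$ in the notation of \cite{gp}:
\begin{equation}\label{action}
S=-\frac12\int d^5x\sqrt{-g}\left[(\partial\phi)^2+M_B^2\phi^2\right]+\int_{y=0}d^4x\sqrt{-g}\left[\mu\phi^2-V(\phi)\right],\qquad M_B^2=\mu^2+4k\mu .
\end{equation}
We take $\mu>0$. On a flat brane the two masses cancel and leave a massless mode $e^{-\mu|y|}$. On an inflating brane the cancellation is incomplete, as we now show.

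The four-dimensional squared masses form the spectrum of the quadratic form $Q$ with respect to the norm below:
\begin{equation}
Q[\psi]=2\int_0^{y_h}A^4\left(\psi'^2+M_B^2\psi^2\right)dy-2\mu\psi(0)^2,\qquad \|\psi\|^2=2\int_0^{y_h}A^2\psi^2dy .
\end{equation}
Define
\begin{equation}
\delta=\frac{\mu}{h_0},\qquad B=\delta^2H^2+4\delta k(h_0-k)=H^2\left(\delta^2+\frac{2\delta}{1+x}\right).
\end{equation}
The function $A^\delta$ obeys the boundary condition $\psi'(0)=-\mu\psi(0)$. By (\ref{h}) it also obeys
\[
-A^{-2}\big(A^4(A^\delta)'\big)'+M_B^2A^{2+\delta}=\left[BA^2-\delta(3+\delta)H^2\right]A^\delta .
\]
Put $\psi=A^\delta F$, $dz=dy/A$ and $w=A^{3+2\delta}$, where $0\leq z<\infty$. An integration by parts gives
\begin{equation}\label{Q}
Q=2\int_0^\infty w\left\{F_z^2+\left[BA^2-\delta(3+\delta)H^2\right]F^2\right\}dz,\qquad\|\psi\|^2=2\int_0^\infty wF^2dz .
\end{equation}
Since $0<A\leq1$, we have $H\leq hA\leq h_0$, and therefore
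\begin{equation}\label{w}
(3+2\delta)H\leq-\frac{w_z}{w}\leq(3+2\delta)h_0 .
\end{equation}
Four properties of the spectrum follow.

{\em (i) There is at most one mode with squared mass below $9H^2/4$.} If $F(0)=0$, then (\ref{w}) gives
\[
(3+2\delta)H\int wF^2\leq-\int w_zF^2=2\int wFF_z\leq2\Big(\int wF^2\int wF_z^2\Big)^{1/2}.
\]
Hence $Q/\|\psi\|^2\geq[(3/2+\delta)^2-\delta(3+\delta)]H^2=9H^2/4$ on a subspace of codimension one. The min-max principle proves the claim.

{\em (ii) This mode exists, and its squared mass $m_0^2\equiv-3H^2\delta_0$ satisfies}
\begin{equation}\label{mass}
\delta\left(1-\frac{2}{3(1+x)}\right)\leq\delta_0\leq\delta\left(1+\frac\delta3\right).
\end{equation}
Dropping the non-negative terms in (\ref{Q}) gives $m_0^2\geq-\delta(3+\delta)H^2$. The trial function $F=1$ gives $m_0^2\leq B-\delta(3+\delta)H^2$, which is negative. These two inequalities are (\ref{mass}).

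{\em (iii) Normalize the mode by $\psi_0(0)=1$. Then $Z\equiv\|\psi_0\|^2$ satisfies}
\begin{equation}\label{Z}
\frac{2}{(3+2\delta)h_0}\leq Z\leq\frac{2}{3H}.
\end{equation}
The ground state is positive, so $(A^4\psi_0')'=A^2(M_B^2A^2-m_0^2)\psi_0>0$. The flux $A^4\psi_0'$ vanishes at the horizon, and hence $\psi_0'<0$. It follows that $w_0\equiv A^3\psi_0^2$ obeys $-\partial_zw_0\geq3Hw_0$. This gives the upper bound on $Z=2\int w_0\,dz$.

For the lower bound, $F=\psi_0/A^\delta$ obeys
\[
(wF_z)_z=w\left[BA^2-\delta(3+\delta)H^2-m_0^2\right]F .
\]
The bracket decreases with $z$, and $wF_z$ vanishes at both ends. Therefore $F_z\geq0$, so $w_0\geq w\geq e^{-(3+2\delta)h_0z}$.

{\em (iv) The unit-normalized heavy modes $\psi_n$ satisfy}
\begin{equation}\label{KK}
\sum_{n\neq0}\frac{\psi_n(0)^2}{m_n^2-m_0^2}\leq\frac{1}{9H^2Z},
\end{equation}
where the sum includes the continuum. The left side is the supremum of $\psi(0)^2/(Q[\psi]-m_0^2\|\psi\|^2)$ over $\psi$ orthogonal to $\psi_0$. Write $\psi=\psi_0F$, so that the denominator is $2\int w_0F_z^2$. Let $I(z)=\int_z^\infty w_0$. Then $I\leq w_0/3H$ and $I(0)=Z/2$. Orthogonality reads $I(0)F(0)=-\int IF_z$, and so
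\[
F(0)^2\leq\frac{1}{I(0)^2}\int\frac{I^2}{w_0}\int w_0F_z^2\leq\frac{2}{9H^2Z}\int w_0F_z^2 .
\]
This proves (\ref{KK}).

For $x\gg1$ and $\mu\ll H$ the bounds close:
\begin{equation}\label{he}
\delta_0\simeq\frac\mu H,\qquad Z\simeq\frac{2}{3H}.
\end{equation}
This agrees with the small-mass expansion of \cite{ls}, their eq.~(3.24).

We can now reduce (\ref{action}) to four dimensions. Let $\chi$ be the canonically normalized light mode. On the brane $\phi=\chi/\sqrt Z+\Delta$, where $\Delta$ is the contribution of the heavy modes. Their free oscillations decay as $e^{-3Ht/2}$, and a slowly varying source leaves $\Delta\simeq-V'\sum_{n\neq0}\psi_n(0)^2/m_n^2$. By (\ref{slope}) and (\ref{KK}), $|\Delta|/\phi\lesssim bV_0/9H^2\chi^2$. This is of first order in slow roll, and it is $0.4\%$ at horizon exit in the examples below. At leading order, and for $Y\gg1$, we thus have
\begin{equation}\label{eff}
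3H\dot\chi=-\frac{dV_{\rm eff}}{d\chi},\qquad V_{\rm eff}=V_0\left(1+b\ln\frac{\chi}{\chi_c}\right)-\frac32\delta_0H^2\chi^2,\qquad\chi=\sqrt Z\,\phi .
\end{equation}

An exact solution checks both this reduction and the neglect of backreaction (see \cite{lrm} for bulk scalars in null coordinates). Take $k=\mu=0$, an arbitrary $V$, and the bulk plane wave
\[
ds^2=-ds_+ds_-+a(s_+)^2d\vec x^{\,2},\qquad\phi=\phi(s_+).
\]
The only nontrivial bulk equation is $-3a''/a=\phi'^2/M_5^3$. A brane with $\dot s_+\dot s_-=1$ has the normal $(-\dot s_+,\dot s_-)$, so the normal derivative of any function of $s_+$ is minus its time derivative. The junction conditions become
\begin{equation}\label{exact}
H=\frac{\ddot s_+}{\dot s_+}=\frac{V}{6M_5^3},\qquad2\dot\phi=-V' .
\end{equation}
The bulk equation then reads $-3\dot H=\dot\phi^2/M_5^3$, which (\ref{exact}) satisfies identically. In this limit the slow-roll equation $3HZ\dot\phi=-V'$ is therefore exact, including five-dimensional gravity.

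\section{Inflationary dynamics on the brane}

For a canonical inflaton the scalar amplitude and index are \cite{mwbh}
\begin{equation}\label{sr}
A_s=\left(\frac{H^2}{2\pi\dot\chi}\right)^2,\qquad n_s-1=2\eta-6\epsilon,\qquad\eta=\frac{V_{\rm eff}''}{3H^2},\qquad\epsilon=-\frac{\dot H}{H^2}.
\end{equation}
They are evaluated when the pivot scale leaves the horizon, $N$ e-folds before the end of inflation. A star denotes this moment.

We first find the limits of the model of \cite{pan,lin}. There the inflaton is confined to the brane, $\chi=\phi$, $V_{\rm eff}=V$, and inflation ends at or above $\phi_c$. Put $G=1/V'$. Since $H$ increases with $\phi$ and $f\geq1$,
\begin{equation}\label{N}
N\leq3H_*^2\int_{\phi_c}^{\phi_*}G\,d\phi\leq\frac{3H_*^2\phi_*^2}{2bV_0}=\frac{\pi^2}{6}\left(\frac{V_*}{V_0}\right)^2\left(1+\frac{2T}{V_*}\right)\frac{|\Phi_*|^2\xi^2}{M_5^6}.
\end{equation}
For $V_*\simeq V_0\gg T$ and $|\Phi_*|,\sqrt\xi\leq M_5$, this allows fewer than two e-folds. This is the obstruction of \cite{cs}, here for the full one-loop potential.

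To bound the tilt we show that $G$ is concave, which means $V'V'''\geq2V''^2$. Divide the terms of (\ref{series}) by $f$ and regard them as probabilities $p_j$. The $j$th term of $V'$ is proportional to $\phi^{-4j-1}$, so
\[
\phi^2\,\frac{V'V'''-2V''^2}{V'^2}=16\langle j^2\rangle-4\langle j\rangle-32\langle j\rangle^2\geq12\langle j^2\rangle-32\langle j\rangle^2 .
\]
The Cauchy--Schwarz inequality gives $\langle j\rangle^2\leq(1-p_0)\langle j^2\rangle$. Also $p_0\geq1/(2\ln2)>5/8$, so the right side is positive.

Concavity implies $G_*^2\geq2\int GG'\geq2G'_*\int G$. Together with (\ref{N}) this gives $-2\eta N\leq1$. Next, $d\ln H/d\ln V\leq1$ gives $\epsilon\leq V'^2/3H^2V$, and hence $\epsilon N\leq bf^2/2<b$. Therefore
\begin{equation}\label{tilt}
n_s>1-\frac{1+6b}{N}\qquad\mbox{for all }T\mbox{ and }\lambda .
\end{equation}
The bound is approached for small $b$ and $Y_*\gg1$. For $N\geq50$ and $g\leq0.5$ it gives $n_s>0.979$.

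We now turn to the bulk inflaton. The potential (\ref{eff}) has its maximum at $\chi_m^2=bV_0/3H^2\delta_0$, and we follow the field below it. In terms of $u=\chi^2/\chi_m^2$, the equation of motion is $du/dN=2\delta_0(1-u)$. Its solution is
\begin{equation}\label{u}
u=1-e^{-\gamma},\qquad\gamma=2\delta_0{\cal N},\qquad{\cal N}=N+N_c ,
\end{equation}
where $N_c\simeq u_*/2\delta_0Y_*$ accounts for the nonzero end point $\chi_c$. The factor $f$ matters only near this point. It shifts $N$ by about $N_c\int_1^\infty(f-1)dY\simeq0.2N_c$.

Here $\epsilon\lesssim b/N$ is negligible. Inserting (\ref{u}) in (\ref{sr}) gives the hilltop formulae
\begin{equation}\label{ns}
n_s=1-\frac{\gamma}{\cal N}\left(1+\frac{1}{1-e^{-\gamma}}\right),\qquad\frac{dn_s}{d\ln k_*}=-\frac{\gamma^2e^{-\gamma}}{{\cal N}^2(1-e^{-\gamma})^2},
\end{equation}
\begin{equation}\label{As}
A_s=\frac{6{\cal N}S\,H^4}{g^2V_0},\qquad S\equiv\frac{e^\gamma(e^\gamma-1)}{\gamma},
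\end{equation}
where $k_*$ is the pivot wavenumber. The product ${\cal N}(1-n_s)$ increases from $1$ to infinity with $\gamma$. Every observed index below $1-1/{\cal N}$ therefore corresponds to a unique $\gamma$, and by (\ref{he}) to $\mu\simeq\gamma H/2{\cal N}$.

Equations (\ref{fried}) and (\ref{As}) fix the string tension,
\begin{equation}\label{Gmu}
G\mu_s=\frac{1}{4(1+x)}\sqrt{\frac{3A_s}{{\cal N}S}} .
\end{equation}
For $x\gg1$ we have $V_0=6M_5^3H$, and the tensor spectrum is $3H^3/\pi^2M_5^3$ \cite{lmw}. Using also $|\Phi|^2=\chi^2/2Z=3H\chi^2/4$, we obtain
\begin{equation}\label{main}
\frac{H}{M_5}=\left(\frac{g^2A_s}{{\cal N}S}\right)^{1/3},\qquad\frac{\xi^2}{M_5^4}=\frac{12H}{g^2M_5},\qquad\frac{|\Phi_*|^2}{M_5^3}=3b{\cal N}\,\frac{1-e^{-\gamma}}{\gamma},\qquad r=\frac{12b}{{\cal N}S}.
\end{equation}

Equations (\ref{ns}), (\ref{Gmu}) and (\ref{main}) are our main result. The tension $T$ drops out of (\ref{ns}) and (\ref{main}), so it can be used freely to lower $G\mu_s$. Unlike (\ref{N}), the field value in (\ref{main}) does not contain $\xi$ and is suppressed by a loop factor. The reason is that the light mode spreads over a distance $Z\sim1/H\gg1/M_5$. A large canonical excursion then corresponds to a small five-dimensional field.

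Take $A_s=2.1\times10^{-9}$ and ${\cal N}=54$, the value found in Section 5. For $n_s=0.9728$, eq.~(\ref{main}) gives
\begin{equation}
\frac{\sqrt\xi}{M_5}\simeq0.24\,g^{-1/3},\qquad\frac{|\Phi_*|^2}{M_5^3}\simeq3.5\,g^2 .
\end{equation}
Both ratios are below unity for $0.015\lesssim g\lesssim0.5$. Choosing $\lambda$ so that $Y_*=30$ gives $m_*\simeq1.3g^{2/3}M_5$, which is also below $M_5$ in this range.

A hilltop term alone would not achieve this. A brane inflaton with the same potential (\ref{eff}) has $|\Phi_*|^2\xi^2/M_5^6=6{\cal N}u_*/\pi^2\gamma\simeq28$. It would need $|\Phi_*|>5M_5$ whenever $\xi\leq M_5^2$.

For $g=0.1$, $\lambda=2/\sqrt{M_5}$ and $x=10^5$, the two central values of \cite{balkenhol} give the following.
\begin{center}
\begin{tabular}{lcc}
\hline
 & $n_s=0.9728$ & $n_s=0.9682$\\
\hline
$\gamma$ & $0.307$ & $0.466$\\
$\mu/H$ & $2.8\times10^{-3}$ & $4.3\times10^{-3}$\\
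$dn_s/d\ln k_*$ & $-3.4\times10^{-4}$ & $-3.4\times10^{-4}$\\
$r$ & $3.5\times10^{-5}$ & $2.8\times10^{-5}$\\
$G\mu_s$ & $2.1\times10^{-11}$ & $1.9\times10^{-11}$\\
$|\Phi_*|^2/M_5^3$ & $0.035$ & $0.033$\\
$\xi/M_5^2$ & $0.27$ & $0.26$\\
$m_*/M_5$ & $0.38$ & $0.36$\\
$H/M_5$ & $6.3\times10^{-5}$ & $5.8\times10^{-5}$\\
$M_5$ (GeV) & $4.3\times10^{13}$ & $4.1\times10^{13}$\\
$T$ (GeV$^4$) & $6.4\times10^{45}$ & $5.0\times10^{45}$\\
\hline
\end{tabular}
\end{center}
In both cases $Y_*\simeq50$ and $N_c\simeq0.9$. Horizon exit occurs at $\chi_*/\chi_m=0.5$--$0.6$, so the field need not start close to the maximum. The strings satisfy the pulsar timing limits quoted above. In some loop models ground-based interferometers require $G\mu_s\lesssim10^{-15}$ \cite{zhang}. Taking $x\gtrsim3\times10^9$ meets this limit too, although it changes the reheating history.

It remains to examine corrections. The term retained by Copeland and Seto multiplies $m^2$ by the exponential of the K\"ahler potential. Its analogue here is $m^2\to m^2\exp(\kappa|\Phi|^2/M_5^3)$, with $\kappa$ of order one. This adds $b\kappa V_0|\Phi|^2/2M_5^3$ to the potential. A curvature coupling $\zeta R|\Phi|^2/M_5$ on the brane, with $R=12H^2$, is also a mass term. Both are therefore included in our solution by the replacement
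\begin{equation}
\delta_0\to\delta_0-\frac32b\kappa-6\zeta\frac{H}{M_5}.
\end{equation}
For $g=0.1$ the shift is about $-4\times10^{-4}(\kappa+\zeta)$, which a modest change of $\mu$ absorbs. For a brane inflaton, the first term alone gives $\eta=3M_5^4/\pi^2\xi^2$ \cite{cs}. Higher loops are controlled by $\lambda^2m_*/16\pi^2\simeq0.01$.

An unsuppressed coupling $V_0|\Phi|^2/M_5^3$ would still give $\eta=O(1)$. As in \cite{pan,lin,cs}, we assume that the tree-level D-term energy does not depend on the neutral field.

\section{Reheating}

The results of this section are estimates for the first column of the table. At the critical point $g^2\xi/H^2\simeq7\times10^5$, so $\Phi_-$ condenses in much less than a Hubble time. The condensate gives $\Phi$ a brane mass term, and (\ref{exact}) becomes $2\dot\phi\simeq-\lambda^2|\Phi_-|^2\phi$. Since $\lambda^2\xi\gg H$, the inflaton on the brane is quickly driven to zero and inflation ends.

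Most of the energy goes into the Higgs multiplet of the $U(1)$, with mass $m_V=\sqrt2g\sqrt\xi\simeq3\times10^{12}$ GeV. We assume that it couples mainly to one heavy right-handed neutrino $X$, through the K\"ahler term $|\Phi_-|^2|X|^2/M_5^2$. This term vanishes during inflation. In the vacuum it gives $X$ an effective charge $q=\xi/(M_5^2+\xi)\simeq0.21$. For a mass $M_X\ll m_V$ the decay rate is
\begin{equation}
\Gamma=\frac{g^2q^2m_V}{16\pi}\simeq3\times10^7\ {\rm GeV}\simeq10^{-2}H .
\end{equation}

A bulk inflaton also lets energy leave the brane, in two ways. First, the transition changes $\Phi$ in a time of order $1/g\sqrt\xi$. It radiates a fraction of order $g\sqrt\xi\,|\Phi_c|^2/V_0=2g/\lambda^2\sqrt\xi\simeq0.1$ of the vacuum energy.

Second, $\Phi_+$ mixes with the bulk continuum. For momenta $p\gg\mu,H$ its Euclidean propagator is $1/(p^2+\lambda^2\xi p/2)$. Its spectral weight below a mass $M$ is then $(2/\pi)\arctan(2M/\lambda^2\xi)$. Integrating over pairs of total mass below $m_V$ gives
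\begin{equation}
\frac{\Gamma_{\rm bulk}}{\Gamma}\lesssim\frac{8m_V^2}{\pi^2q^2\lambda^4\xi^2}\simeq0.08 .
\end{equation}

We treat the emitted energy as dark radiation, as is done for bulk gravitons \cite{hmr}. It is diluted if $X$ is long lived. Take $M_X=m_V/10$. The neutrinos are produced at $\rho\simeq10^{-2}V_0$, and they become non-relativistic at $\rho\simeq2\times10^{46}$ GeV$^4$. With a Yukawa coupling $y\simeq10^{-4}$ their width is $\Gamma_X=y^2M_X/4\pi\simeq2\times10^2$ GeV. For $g_*=915/4$ this gives
\begin{equation}
T_R=\left(\frac{90}{\pi^2g_*}\right)^{1/4}\sqrt{\Gamma_XM_p}\simeq10^{10}\ {\rm GeV}.
\end{equation}
The scale factor grows by about $30$ while the non-relativistic neutrinos dominate. The final dark radiation fraction is thus below about $1\%$, corresponding to $\Delta N_{\rm eff}\lesssim0.02$.

The quadratic term in the Friedmann equation matters only above $(60T/\pi^2g_*)^{1/4}\simeq10^{11}$ GeV, so the radiation era is standard. The reheating temperature exceeds the lower bound of $2\times10^9$ GeV for thermal leptogenesis by a lighter right-handed neutrino \cite{giudice}. Gravitino production is also standard, and we do not address that problem here.

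Finally, entropy conservation gives, for $k_*=0.05$ Mpc$^{-1}$,
\begin{equation}
N=61.6+\ln\frac{H}{V_0^{1/4}}-\frac14\ln D .
\end{equation}
Here $D\simeq140$ is the total growth of the scale factor in the two matter-dominated stages. With $H/V_0^{1/4}=4.5\times10^{-4}$ we get $N\simeq53$ and ${\cal N}\simeq54$, as assumed in Section 4.

\section{Conclusions}

With the inflaton on the brane, D-term inflation in the high energy regime needs fields above $M_5$, and its spectral index obeys (\ref{tilt}). We have shown that placing the inflaton in a bulk hypermultiplet removes both restrictions. The width of its light mode makes $|\Phi_*|^2/M_5^3$ proportional to a loop factor. A supersymmetric bulk mass $\mu\simeq(3$--$4)\times10^{-3}H$ gives the measured tilt, and the brane tension independently makes the strings light. The correction that ruled out the brane model in \cite{cs} becomes a small shift of $\mu$. At $g=0.1$ the model predicts a running of $-3\times10^{-4}$ and $r\simeq3\times10^{-5}$, and our estimates allow a reheating temperature high enough for thermal leptogenesis. An embedding in five-dimensional supergravity and a full calculation of the energy lost to the bulk remain open.

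\end{document}
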